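\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\wDM}{\widehat{\mathcal{DM}}}
\newcommand{\DN}{\mathcal{DN}}
\newcommand{\wG}{\widehat{\Gamma}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\pt}{\mathsf{pt}}
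\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\Infl}{\operatorname{\mathsf{Infl}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Fr}{\operatorname{Fr}}

\title{The comparison theorem for Mackey profunctors:\\
arbitrary groups and unbounded objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

The Mackey profunctors of Kaledin \cite{K} are Mackey functors for an
infinite group $G$ that also carry certain infinite sums of transfer
maps. The model example is the ring of big Witt vectors, with $G=\Z$ and
infinite sums of Verschiebung maps. The theory rests on a comparison with
finite groups. Geometric fixed points turn a derived Mackey profunctor into
a \emph{normal system}, that is, a compatible family of derived Mackey
functors for the finite quotients of $G$. For a coefficient ring $R$, one
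obtains an adjoint pair
$$
\Phi:\wDM(G,R)\rightleftarrows\DN(G,R):\Infl .
$$
The comparison theorem \cite[Proposition 8.2]{K} states that if $G$ is
finitely generated, these functors are inverse equivalences on objects
whose homology is bounded below.

Krause, McCandless and Nikolaus \cite{KMN} carried the theory over to the
sphere spectrum $R=\Sph$, under the name of quasifinitely genuine
$G$-spectra. They proved that geometric fixed points detect the vanishing
of uniformly bounded below objects \cite[Proposition 4.25]{KMN}, and for
$G=\Z$, they identified these objects with uniformly bounded below
polygonic spectra. To my knowledge, these are the strongest results
available. One would like to know whether $\Phi$ is an equivalence with no
hypothesis at all.

\medskip

The hypothesis on the group can be removed. The comparison theorem holds
for every discrete or profinite group, with no countability assumption, and
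for every connective ring spectrum $R$ (Theorem~\ref{bounded.thm}).

The boundedness hypothesis cannot be removed, already for $G=\Z$ and
$R=\Z$. To say what happens instead, assume that $G$ is profinite. Let
$\PP$ be the set of primes that are not invertible in $\pi_0R$, and let
$H(p)$ be the maximal pro-$p$ quotient of a profinite group $H$. Consider
the following two conditions, the second stronger than the first.
\begin{itemize}
\item[(F)] Every open subgroup $H\subset G$ has only finitely many open
  normal subgroups whose index is a prime in $\PP$.
\item[(N)] For every open subgroup $H\subset G$, the group
  $\prod_{p\in\PP}H(p)$ is finite.
\end{itemize}
For the unbounded categories, we prove the following.
\begin{enumerate}
\item For $R=\Sph$, the functor $\Phi$ is an equivalence if and only if (N)
  holds (Theorem~\ref{sphere.thm}).
\item For a ring $R$, the functor $\Infl$ is fully faithful if and only if
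  (F) holds (Theorem~\ref{ff.thm}).
\item For a ring $R$, the functor $\Phi$ is conservative if the groups
  $H(p)$, $p\in\PP$, are all $p$-adic analytic (Theorem~\ref{an.thm}).
  Together with (F), this makes it an equivalence. It is not conservative
  if one of these groups surjects onto a non-abelian free pro-$p$ group
  (Theorem~\ref{free.thm}).
\end{enumerate}
For example, with integer coefficients, the unbounded comparison theorem is
true for $\Z_p$ and for $SL_3(\Z)$, and false for $\Z$ and for $SL_2(\Z)$.
We also settle the underived version of the problem, raised in
\cite[Subsection 3.3]{K}: all Mackey profunctors over a ring are separated
if and only if (N) holds (Theorem~\ref{sep.thm}).

One point remains open. We reduce conservativity to the case of pro-$p$
groups, but we do not classify the pro-$p$ groups for which it holds; see
Remark~\ref{open.rem}.

\medskip

Several ideas are borrowed. The simplicial formula for geometric fixed
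points and the telescoping of infinite sums of transfers come from
\cite{K}; see also \cite[Section 4]{KMN}. The use of nilpotence of Euler
classes goes back to Serre \cite{S} and is developed systematically in
\cite{MNN}. The link between finite cohomological dimension and uniform
nilpotence is in the spirit of Clausen and Mathew \cite{CM}, and our
induction over commensurability classes of subgroups is modelled on
L\"uck and Weiermann \cite{LW}.

\medskip

Section~\ref{pre.sec} sets up the categories and functors, and
Section~\ref{bounded.sec} treats bounded objects. In
Section~\ref{red.sec}, we reduce the unbounded problem to pro-$p$ groups,
construct the basic counterexamples, and prove the two theorems that
involve (N). Section~\ref{prop.sec} deals with pro-$p$ groups, and
Section~\ref{exa.sec} contains examples.

\section{Preliminaries.}\label{pre.sec}

Throughout, $G$ is a profinite group. A discrete group is to be replaced by
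its profinite completion, so that the cofinite subgroups of \cite{K} become
the open subgroups. We fix a connective associative ring spectrum $R$, and
we say that $R$ is a \emph{ring} if it is discrete. The stable
$\infty$-category of $R$-modules is denoted by $\D(R)$. Grading is
homological, so that our connective objects are those in degrees $\le0$ in
\cite{K}. For a prime $p$, we put $k_p=\pi_0R/p\pi_0R$; this is non-zero
exactly when $p\in\PP$.

\subsection{Profunctors.}

A $G$-set $S$ is \emph{admissible} if its stabilizers are open and $S^H$ is
finite for every open $H$ (these are the almost finite sets of \cite{DS}).
Let $\Q\wG_G$ be the $(2,1)$-category of admissible $G$-sets and spans. A
functor $X:\Q\wG_G\to\D(R)$ has restriction and transfer maps along all
maps of admissible sets. It is \emph{additive} if for every $S$, the
restrictions identify $X(S)$ with the product of the $X(O)$ over the orbits
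$O\subset S$.

Additive functors form the category $\wDM(G,R)$ of \emph{derived Mackey
profunctors}. Limits, finite colimits and truncations in it are computed
pointwise. Objects concentrated in degree $0$ are \emph{Mackey
profunctors}. We write $S\otimes X=X(-\times S)$; this is covariant in $S$
by transfers. For a simplicial admissible set $Y$, we let $Y\otimes X$ be
the pointwise geometric realization.

\begin{remark}
For $R=\Sph$, this is the definition of \cite{KMN}. For a ring, \cite{K}
works with special complexes on an auxiliary category $S\wG_G$. Pullback
along $S\wG_G\to\Q\wG_G$ identifies functors on $\Q\wG_G$ with special
complexes: it is conservative, preserves colimits, and by \cite[Lemma
4.16]{K}, it matches the objects corepresenting evaluation on the two
sides. Applied fiberwise, this also identifies the normal systems defined
below with those of \cite[Definition 8.1]{K}.
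\end{remark}

\subsection{Inflation and fixed points.}

Let $K\subset G$ be a closed normal subgroup. For $X\in\wDM(G/K,R)$, put
$\Infl^KX(S)=X(S^K)$. An object of $\wDM(G,R)$ is \emph{supported at $K$}
if it vanishes on all $S$ with $S^K=\emptyset$.

Say that a simplicial admissible $G$-set $Y$ is \emph{$K$-universal} if
$Y^K=\emptyset$, and $\Hom_G(Z,Y)$ is weakly contractible for every
admissible $Z$ with $Z^K=\emptyset$. An example is the \v Cech nerve of any
admissible $S$ such that $S^K=\emptyset$ and $S^H\neq\emptyset$ for all
open $H\not\supset K$. The next lemma is a form of \cite[Proposition 6.6,
Lemma 6.12]{K}.

\begin{lemma}\label{loc.le}
The functor $\Infl^K$ identifies $\wDM(G/K,R)$ with the full subcategory of
objects supported at $K$. If $K=N$ is open, then the embedding of this
subcategory has a left adjoint $L_N$, and for every $N$-universal $Y$,
there is a natural cofiber sequence
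\begin{equation}\label{loc.eq}
Y\otimes X\to X\to L_NX .
\end{equation}
\end{lemma}

\begin{proof}
We first work with functors that only preserve finite products. Their
colimits are pointwise, and they are generated under colimits and shifts by
the functors $P_S=R\otimes\Q\wG_G(S,-)^{\rm gp}$. Let $\phi(S)=S^K$. The
pullback $\phi^*$ is conservative, preserves colimits, and has a left
adjoint $\phi_!$ with $\phi_!P_S=P_{S^K}$. Choose a $K$-universal $Y$, and
let $LX$ be the cone of $Y\otimes X\to X$. Since $Y\otimes\phi^*(-)=0$, the
unit induces a map $LX\to\phi^*\phi_!X$. We claim that it is invertible,
and we may assume that $X=P_S$.

Splitting the apex $Z$ of a span into $Z^K$ and its complement gives
$$
\Q\wG_G(S,T)\cong\Q\wG_{G/K}(S^K,T^K)\times\Q'(S,T),
$$
where $\Q'$ consists of the spans with $Z^K=\emptyset$. The fiber of
$\Q\wG_G(S,T\times Y)\to\Q\wG_G(S,T)$ over a span with apex $Z$ is
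$\Hom_G(Z,Y)$. So the realization of the source is $\Q'(S,T)$. Group
completion commutes with realizations and finite products, and the claim
follows.

Consequently, $\phi^*$ is fully faithful, and its image consists of the
functors supported at $K$. A functor $X'$ is additive if and only if
$\phi^*X'$ is. If $K$ is open, then every $S^K$ is finite, so that
$\phi^*X'$ is always additive.
\end{proof}

For an open subgroup $H$, define restriction and geometric fixed points by
$$
\Psi^HX(S)=X(G\times_HS),\qquad \bPhi^HX=(L_H\Psi^HX)(\pt).
$$
Let $N\subset H$ be open and normal in $G$. By \eqref{loc.eq}, $L_N$
commutes with $\Psi^H$ and with the coinduction $X\mapsto X(-|_H)$ from $H$
to $G$. We also have $\bPhi^HL_N\cong\bPhi^H$ and
$L_N\Infl^K\cong\Infl^KL_{NK/K}$. If $S^G=\emptyset$, then
$\bPhi^G(S\otimes X)=0$.

The functors $\bPhi^H$, $H\supset N$, are jointly conservative on objects
supported at $N$. Indeed, if $H$ is minimal with $X(G/H)\ne0$, then
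$\bPhi^HX=X(G/H)$.

\subsection{Normal systems.}

Let $\Nn$ be the set of open normal subgroups of $G$, ordered by inclusion.

\begin{defn}
A \emph{normal system} is a diagram $E:\Nn\to\wDM(G,R)$ such that $E_N$ is
supported at $N$, and $L_{N'}E_N\to E_{N'}$ is invertible for
$N\subset N'$. Normal systems form the category $\DN(G,R)$, and we put
$$
\Phi(X)_N=L_NX,\qquad \Infl E=\lim_NE_N .
$$
\end{defn}

Thus $\DN(G,R)$ is the limit of the categories of derived Mackey functors
for the groups $G/N$, and its colimits are computed termwise in these
categories. A normal system is determined by a cofinal set of its terms, so
that restriction, coinduction and inflation extend to normal systems. They
commute with $\Phi$ and $\Infl$. We have $\Phi X=0$ if and only if
$\bPhi^HX=0$ for all open $H$.

The functor $\Phi$ is an equivalence if and only if it is conservative and
its right adjoint $\Infl$ is fully faithful. We test the latter by the
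condition
\begin{equation}\tag{$*_G$}
\bPhi^G\Infl E=0\quad\text{for all $E\in\DN(G,R)$ with $E_G=0$.}
\end{equation}

\begin{lemma}\label{sub.le}
\begin{enumerate}
\item $\Infl$ is fully faithful if and only if $(*_H)$ holds for all open
  subgroups $H\subset G$.
\item If $\Phi$ is conservative for $G$, then it is conservative for every
  quotient of an open subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The counit $\Phi\Infl E\to E$ is invertible if and only if it becomes so
after applying each $\bPhi^H$. It is invertible for the constant system
with value $E_G$. Hence $(*_G)$ says that $\bPhi^G$ inverts the counit for
all $E$. To pass to $H$, apply $\Psi^H$, and note that every normal system
for $H$ is a retract of the restriction of its coinduction. This proves
(i). For (ii), note that coinduction and inflation are conservative and
commute with $\Phi$.
\end{proof}

\section{The bounded case.}\label{bounded.sec}

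\subsection{Limits over normal subgroups.}

In \cite{K}, finite generation provides a cofinal sequence in $\Nn$. In
general there is none, and limits over $\Nn$ may have infinite
cohomological dimension. What we use instead is that each $N$ lies in only
finitely many $N'$. For a diagram $F:\Nn\to\D(R)$, let
$$
\partial_NF=\operatorname{fib}\Big(F(N)\to\lim_{N'\supsetneq N}F(N')\Big).
$$
The limit here is finite, so that $\partial_N$ commutes with all limits and
colimits. Say that $F$ is \emph{$n$-flabby} if all the $\partial_NF$ are
$n$-connective.

\begin{lemma}\label{flabby.le}
The limit of an $n$-flabby diagram is $n$-connective. If $F_\bullet$ is a
simplicial object in $0$-flabby diagrams, then $|F_\bullet|$ is $0$-flabby,
and $|\lim F_\bullet|\cong\lim|F_\bullet|$.
\end{lemma}

\begin{proof}
Let $F^{(j)}$ be the limit of $F$ over the subgroups of index $\le j$. Then
$\lim F=\lim_jF^{(j)}$, and the fiber of $F^{(j)}\to F^{(j-1)}$ is the
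product of the $\partial_NF$ over all $N$ of index $j$. Thus all $F^{(j)}$
are $n$-connective, and the transition maps are onto on $\pi_n$. This gives
the first claim.

For the second, the $j$-skeleton of a realization is a finite colimit, so
it commutes with $\lim$. The quotient of $|F_\bullet|$ by its $j$-skeleton
is $(j+1)$-flabby, and the quotient of $|\lim F_\bullet|$ by its
$j$-skeleton is $(j+1)$-connective. So the comparison map has a
$(j+1)$-connective cone for every $j$.
\end{proof}

\subsection{The comparison theorem.}

\begin{theorem}\label{bounded.thm}
For any profinite group $G$, connective ring spectrum $R$ and integer $n$,
the functors $\Phi$ and $\Infl$ induce inverse equivalences between
$n$-connective objects of $\wDM(G,R)$ and normal systems with
$n$-connective terms.
\end{theorem}

\begin{proof}
We may take $n=0$. By \eqref{loc.eq}, $\Phi$ preserves connectivity.

Choose one transitive admissible $G$-set in each isomorphism class, and let
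$Y$ be the nerve of the category of pairs $(O,x)$ of such an orbit and a
point $x\in O$. The group acts on $x$, so that
$$
Y_k=\coprod_{c=(O_0\to\dots\to O_k)}O_0 .
$$
This set is admissible, because only finitely many orbits have an $H$-fixed
point, and only finitely many chains of length $k$ start at a given orbit.
The category has a $G$-fixed terminal object, so $Y\otimes X\cong X$.

Let $N_c$ be the kernel of the action of $G$ on $O_k$, and let
$Y(N)\subset Y$ be the union of the terms with $N\not\subset N_c$. This is
the nerve of the subcategory of pairs with $O^N=\emptyset$. If
$Z^N=\emptyset$, then $\Hom_G(Z,Y(N))$ is the nerve of a product of
categories with initial objects. Hence $Y(N)$ is $N$-universal. By
\eqref{loc.eq}, for any admissible $T$, we have
$$
L_NX(T)\cong|F_\bullet(N)|,\qquad
F_k(N)=\prod_{c\,:\,N\subset N_c}X(T\times O_0),
$$
naturally in $N$.

The diagram $F_k$ is a product, over all chains $c$, of right Kan
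extensions from the one-point subsets $\{N_c\}\subset\Nn$. Therefore
$$
\partial_NF_k=\prod_{c\,:\,N_c=N}X(T\times O_0),\qquad
\lim F_k=X(T\times Y_k).
$$
If $X$ is connective, Lemma~\ref{flabby.le} now shows that the diagram
$N\mapsto L_NX(T)$ is $0$-flabby, and that $X\to\Infl\Phi X$ is invertible.

Conversely, let $E$ be a normal system with connective terms. On the
subgroups containing $N$, it agrees with $\Phi(E_N)$. So each diagram
$N\mapsto E_N(T)$ is $0$-flabby, and $\Infl E$ is connective. Applying
Lemma~\ref{flabby.le} to the simplicial diagram
$N\mapsto E_N(T\times Y(N_0))$, we obtain
$$
L_{N_0}\Infl E\cong\lim_NL_{N_0}E_N\cong E_{N_0}
$$
for every $N_0\in\Nn$. Thus the counit is invertible too.
\end{proof}

Let $M$ be a Mackey profunctor. By \eqref{loc.eq}, $\pi_0L_NM$ is the
quotient of $M$ by the transfers from sets without $N$-fixed points. Call
an element of $M(G/H)$ \emph{induced} if it is a transfer from
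$G\times_HS$, for an admissible $H$-set $S$ with $S^H=\emptyset$. We
recover the following form of \cite[Proposition 3.5~(iii)]{K}.

\begin{corr}\label{naka.corr}
If for every open $H$, all elements of $M(G/H)$ are induced, then $M=0$.
\end{corr}

\begin{proof}
The quotient $\pi_0L_NM$ has the same property and is supported at $N$.
Looking at a minimal subgroup where it is non-zero, we see that it
vanishes. So $\Phi M$ is $1$-connective, and then so is $M$.
\end{proof}

\section{Reduction to pro-$p$ groups.}\label{red.sec}

\subsection{Burnside rings.}

Let $\sigma$ be a set of primes, and let $\Z_{(\sigma)}$ be obtained from
$\Z$ by inverting all the other primes. An object is
\emph{$\sigma$-local} if those primes act on it invertibly. The completed
Burnside ring $\widehat A_\sigma(G)=\lim_NA(G/N)\otimes\Z_{(\sigma)}$
consists of the formal sums $u=\sum c_H[G/H]$, $c_H\in\Z_{(\sigma)}$, over
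conjugacy classes of open subgroups. Such a sum is determined by its
\emph{marks} $u(H')=\sum c_H|(G/H)^{H'}|$, and $u(G)=c_G$.

Let $S$ be the union of the orbits $G/H$ with $c_H\neq0$. Then $u$ defines
a natural endomorphism of $\sigma$-local objects, namely,
\begin{equation}\label{act.eq}
X\to S\otimes X=\prod_H(G/H)\otimes X\xrightarrow{\ (c_H)\ }
S\otimes X\to X .
\end{equation}
Its effect on $\pi_*X(G/H)$ only depends on the restriction of $u$ to $H$,
that is, on the marks of $u$ at the subgroups of $H$.

We use Dress's theorem on idempotents \cite{D}, \cite[Chapter IV]{tD}. It
says that a conjugation-invariant function with values in $\{0,1\}$ is the
mark function of an element of $\widehat A_\sigma(G)$, provided that it
takes the same value at $H$ and $H'$ whenever $H$ is normal in $H'$ of
index in $\sigma$. (The profinite case follows from the finite one by
passing to the limit.)

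\begin{lemma}\label{theta.le}
Let $K\subset G$ be a closed normal subgroup with no quotient of order in
$\sigma$. Then $\sigma$-local objects $X$ have a natural endomorphism
$\theta$ that factors through a transfer $S\otimes X\to X$ with
$S^G=\emptyset$, and whose cone $X/\theta$ is supported at $K$.
\end{lemma}

\begin{proof}
Apply Dress's theorem to the function equal to $0$ on the subgroups
containing $K$ and to $1$ on the others. The resulting element has $c_G=0$,
and it restricts to $1$ on every $H\not\supset K$.
\end{proof}

The lemma applies to $K=G$ if $G$ has no quotient of order in $\sigma$. For
$\sigma=\{p\}$, it applies to the kernel $O^p(G)$ of the map $G\to G(p)$.

\begin{prop}\label{red.prop}
\begin{enumerate}
\item $\Phi$ is conservative for $G$ if and only if it is conservative for
  $H(p)$, for all open $H\subset G$ and all $p\in\PP$.
\item Assume that $G(p)$ is non-trivial for only finitely many $p\in\PP$,
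  and that $(*_{G(p)})$ holds for these $p$. Then $(*_G)$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
In (i), necessity is Lemma~\ref{sub.le}. For sufficiency, let $\Phi X=0$.
Assume first that $X$ is $\sigma$-local, with $\sigma=\{p\}\subset\PP$ or
$\sigma=\emptyset$. Apply Lemma~\ref{theta.le} to $\Psi^HX$, with
$K=O^p(H)$ or $K=H$ respectively. The cone of $\theta$ is inflated from
$H/K$ and killed by $\Phi$, so it vanishes. Hence $\theta$ is invertible,
and all elements of $\pi_iX(G/H)$ are induced. By
Corollary~\ref{naka.corr}, $X=0$. For a general $X$, this shows that
$X/p=0$ for all $p\in\PP$. Then $X$ is $\emptyset$-local, so $X=0$.

For (ii), let $m$ be the product of the primes in question, and let
$E_G=0$. In $\DN(G,R)$, we have a cofiber sequence
$$
E\to E[1/m]\to\bigoplus_{p\mid m}E\otimes\Sph/p^\infty .
$$
So we may assume that $E$ is $\sigma$-local, where either
$\sigma=\{p\in\PP:p\nmid m\}$, or $\sigma=\{p\}$ with $p\mid m$. Take $K=G$
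or $K=O^p(G)$ respectively, and let $X=\Infl E$. By naturality,
$X/\theta=\Infl(E/\theta)$. The system $E/\theta$ is inflated from $G/K$,
and $(E/\theta)_G=0$, so that $\bPhi^G(X/\theta)=0$ by $(*_{G/K})$. Since
$\bPhi^G\theta=0$, we conclude that $\bPhi^GX=0$.
\end{proof}

\subsection{Counterexamples.}

Following \cite[Definition 3.6]{K}, a Mackey profunctor $M$ is
\emph{separated} if the map $M\to\lim_N\pi_0L_NM$ is injective. The
examples below all come from one construction. For Witt vectors, the
phenomenon in (ii) corresponds to the difference between derived and
ordinary $V$-completeness of Cartier modules, cf.\ \cite{AN}.

\begin{prop}\label{ex.prop}
Let $N_1,N_2,\dots$ be distinct open normal subgroups of $G$ such that
$Q_i=G/N_i$ is a non-trivial $p_i$-group, $p_i\in\PP$.
\begin{enumerate}
\item If all the $Q_i$ have prime order, or if $R=\Sph$, then $(*_G)$
  fails.
\item If $R$ is a ring, then there is a Mackey profunctor that is not
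  separated.
\end{enumerate}
\end{prop}

\begin{proof}
Given $R$-modules $Z_i$ with actions of $Q_i$, let
$B_i(S)=(S^{N_i}_+\otimes Z_i)_{hQ_i}$. This is the inflation of the free
genuine $Q_i$-object $EQ_{i+}\otimes Z_i$. By \eqref{loc.eq}, $L_NB_i$ is
$B_i$ if $N\subset N_i$, and $0$ otherwise. So the finite products
$E_N=\prod_{N_i\supset N}B_i$ form a normal system with $E_G=0$, and
$X=\Infl E$ is the product of all the $B_i$.

Fix a $G$-universal $Y$, and realize it as a semi-simplicial set. The
$i$-skeleton $A_i$ of $Y^{N_i}$ is a finite $Q_i$-complex without fixed
points. Suppose that for each $i$, there is an element $x_i$ outside the
image of
\begin{equation}\label{onto.eq}
\pi_0(A_{i+}\otimes Z_i)_{hQ_i}\to\pi_0(Z_i)_{hQ_i}.
\end{equation}
Then $(x_i)\in\pi_0X(\pt)$ does not come from any skeleton of $|X(Y)|$.
Hence it is non-zero in $\pi_0\bPhi^GX$, and $(*_G)$ fails.

If $Q_i$ has prime order, take $Z_i=\Sigma^{-i-1}k_{p_i}$ with the trivial
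action. The complex $A_i$ is free of dimension $\le i$, so the source of
\eqref{onto.eq} vanishes. Its target is $H_{i+1}(Q_i,k_{p_i})\ne0$.

Now let $R=\Sph$, and drop the index $i$. Let $\wt A$ be the cone of
$A_+\to S^0$, and let $a\in\pi_0^Q\wt A$ be the class of $S^0\to\wt A$ in
genuine stable homotopy. The Segal conjecture \cite{C}, \cite{AHJM}
identifies $\lim_j[EQ^{(j)}_+,\wt A]^Q$ with the completion of
$\pi_0^Q\wt A$ at the augmentation ideal $I\subset A(Q)$; here $EQ^{(j)}$
are the skeleta of a model of finite type. Geometric fixed points give a
map $\pi_0^Q\wt A\to\Z\to\FF_p$ that sends $a$ to $1$. It kills
$I\cdot\pi_0^Q\wt A$, because $Q$ is a $p$-group. So the composition
$EQ^{(j)}_+\to S^0\to\wt A$ is non-zero for some $j$. Let $Z$ be the dual
of $EQ^{(j)}_+$. This spectrum is finite and free, so \eqref{onto.eq} is
the map
$$
[EQ^{(j)}_+,A_+]^Q\to[EQ^{(j)}_+,S^0]^Q,
$$
and we have just seen that it is not onto. This proves (i).

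For (ii), take $Z_i=k_{p_i}$, and let $P=\prod_i\pi_0B_i$. We have
$\pi_0B_i(S)=k_{p_i}[S^{N_i}/G]$. Here the transfer along $G/N_i\to\pt$ is
bijective, and the restriction from $\pt$ to any other orbit is zero.
Therefore $\bigoplus_ik_{p_i}\subset P(\pt)$ defines a subobject of $P$
supported at $G$. The quotient $M$ has
$$
M(\pt)=\prod_ik_{p_i}\Big/\bigoplus_ik_{p_i}\neq0 .
$$
Any $N\in\Nn$ lies in only finitely many $N_i$. So every element of
$M(\pt)$ is a transfer from $\coprod_{N_i\not\supset N}G/N_i$, and
$\pi_0L_NM(\pt)=0$ for all $N$.
\end{proof}

\subsection{Spectra and separated profunctors.}

\begin{theorem}\label{sphere.thm}
If {\rm(N)} holds, then $\Phi:\wDM(G,R)\to\DN(G,R)$ is an equivalence.
Conversely, if $R=\Sph$ and $\Infl$ is fully faithful, then {\rm(N)} holds.
\end{theorem}

\begin{proof}
For finite groups, $\Phi$ is an equivalence by definition. So the first
claim follows from Proposition~\ref{red.prop} and Lemma~\ref{sub.le}~(i).
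If (N) fails for an open subgroup $H$, then
Proposition~\ref{ex.prop}~(i) applies to $H$, and $(*_H)$ fails.
\end{proof}

\begin{theorem}\label{sep.thm}
Let $R$ be a ring. All $R$-valued $G$-Mackey profunctors are separated if
and only if {\rm(N)} holds.
\end{theorem}

\begin{proof}
If (N) fails for $H$, coinduce the example of
Proposition~\ref{ex.prop}~(ii) from $H$ to $G$.

Now assume (N). We claim that there is $u\in\widehat A_\PP(G)$ with
$u(G)=1$ and only finitely many non-zero marks. Identify formal sums with
their mark functions, and let $\delta_H$ be the indicator function of the
conjugacy class of $H$. For $p\in\PP$, the indicator function $e_p$ of the
set of subgroups containing $O^p(G)$ lies in $\widehat A_{\{p\}}(G)$ by
Dress's theorem.

The Burnside ring of the finite group $G(p)$ contains
$|G(p)|\delta_{G(p)}$. Pulling it back to $G$ and multiplying by $e_p$, we
see that $|G(p)|\delta_G\in\widehat A_{\{p\}}(G)$. By (N), it follows that
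$\widehat A_\PP(G)$ contains a non-zero integer multiple of $\delta_G$.
Applying this to $H$ and inducing to $G$, we get the same for every
$\delta_H$. Now $e_p$ is a finite sum of the $\delta_H$, and its
coefficients are $p$-integral. So $ce_p\in\widehat A_\PP(G)$ for some $c$
prime to $p$. The marks at $G$ of all these elements generate the unit
ideal of $\Z_{(\PP)}$, and the claim follows.

Let $M'$ be the kernel of $M\to\lim_N\pi_0L_NM$. Choose $N\in\Nn$ inside
all the subgroups where $u$ has a non-zero mark. Then $u$ kills $M(S)$
whenever $S^N=\emptyset$. Every $x\in M'(\pt)$ is a transfer from such an
$M(S)$, so $ux=0$. By \eqref{act.eq}, $x=(1-u)x$ is induced as an element
of $M'(\pt)$. The same applies to every open subgroup, and $M'=0$ by
Corollary~\ref{naka.corr}.
\end{proof}

\section{Pro-$p$ groups.}\label{prop.sec}

In this section, $R$ is a ring. The three theorems are stated for arbitrary
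$G$. Everywhere else, $G$ is a finitely generated pro-$p$ group, $\Fr(G)$
is its Frattini subgroup, and $d(G)$ is the rank of $G/\Fr(G)$.

\subsection{Euler classes.}

Let $\DM(G,R)$ be the category of functors on spans of \emph{finite}
$G$-sets that preserve finite products, that is, of $R$-modules in genuine
$G$-spectra \cite{Ba}, \cite{BBB}. Restriction $\wDM(G,R)\to\DM(G,R)$ is
conservative and preserves limits, and we omit it from the notation.

We use the following standard facts. The category $\DM(G,\Z)$ is symmetric
monoidal, with unit $\one$, and acts on $\DM(G,R)$. A \emph{$G$-space} $A$,
that is, a presheaf of spaces on finite orbits, gives an object
$\Z[A]\in\DM(G,\Z)$. This construction is symmetric monoidal and commutes
with colimits, with induction, and with pullback along maps $G\to G/N$. For
a finite $G$-set $S$, the object $\Z[S]$ is self-dual and acts as
$S\otimes-$. For a finite group $Q$, maps out of $\Z[EQ]$ are computed in
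$\D(\Z[Q])$.

Closed subgroups of $G$ form the compact space $\Sub(G)=\lim_N\Sub(G/N)$.
By a \emph{family}, we mean a subset $\G\subset\Sub(G)$ that is closed
under conjugation and passage to subgroups, and \emph{is pulled back from
some $\Sub(G/N)$}. Its classifying space is $E\G$, and $\wt E\G$ is the
cone of $E\G_+\to S^0$.

For $N\in\Nn$, a closed subgroup $K$ contains $N$ if and only if $K\Fr(N)$
does, and $\Fr(N)$ is open. Hence open subgroups are isolated points of
$\Sub(G)$, and the subgroups not containing $N$ form a family $\F_N$. The
space $E\F_N$ is the \v Cech nerve of a finite $G$-set, so that
\eqref{loc.eq} becomes
\begin{equation}\label{fin.eq}
\Z[E\F_N]\otimes X\to X\to L_NX .
\end{equation}

Fix a finite $G$-set $T$, and let $a_T:\one\to\wt T$ be the cone of
$\Z[T]\to\one$. Then $a_T^n:\one\to\wt T^{\otimes n}$ is the cone of
$\Z[T^{*n}]\to\one$, where $T^{*n}$ is the $n$-fold join. If
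$T^G=\emptyset$, then $\bPhi^G$ inverts both $a_T\otimes X$ and
$a_T^\vee\otimes X$.

\begin{defn}
An object $X$ has \emph{exponent $\le n$} if $a_T^n\otimes X$ is zero. A
$G$-space $A$ is \emph{$n$-null} if the composition
$\Z[A]\to\one\to\wt T^{\otimes n}$ is zero.
\end{defn}

Exponents are subadditive in cofiber sequences, and do not increase under
tensor products. A space that maps to an $n$-null space is $n$-null.

\begin{lemma}\label{step.le}
Let $\G\subset\G'$ be families, and let $A$ be an $n$-null $G$-space.
Assume that for open $L$, the space $A^L$ is empty if $L\notin\G'$, and
contractible if $L\in\G'\setminus\G$. Then the cone of
$\Z[E\G]\to\Z[E\G']$ has exponent $\le n$.
\end{lemma}

\begin{proof}
Using the diagonal of $A$, we see that $\Z[A]$ has exponent $\le n$. The
map $A\to E\G'$ induces an equivalence
$\wt E\G\wedge A_+\simeq\wt E\G\wedge E\G'_+\simeq E\G'/E\G$.
\end{proof}

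For open subgroups $H\subset H'$ with $H$ normal in $H'$, put
$A(H',H)=G\times_{H'}E(H'/H)$. We have
\begin{equation}\label{A.eq}
A(H',H)^L\simeq\{gH'\in G/H' : L\subset gHg^{-1}\}.
\end{equation}

\subsection{Full faithfulness.}

\begin{prop}\label{serre.prop}
Let $T$ be the union of the orbits $G/H$ over all maximal subgroups $H$.
Then $\Z[E\F_{\Fr(G)}]$ has finite exponent.
\end{prop}

\begin{proof}
The family $\F_{\Fr(G)}$ is pulled back from a finite quotient of $G$.
Build it up by adding one conjugacy class of subgroups of this quotient at
a time. Let $H\subset G$ be the preimage of such a subgroup, and let $H'$
be its normalizer. By Lemma~\ref{step.le} and \eqref{A.eq}, it suffices to
show that $A(H',H)$ is $n$-null for some $n$.

If $H'\neq G$, then $A(H',H)$ maps to $T$, so it is $1$-null. Otherwise,
$Q=G/H$ is a finite $p$-group, and it is not elementary abelian since
$H\not\supset\Fr(G)$. By Serre's theorem \cite{S}, there are non-zero
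classes in $H^1(Q,\FF_p)$ the product of whose Bocksteins is zero in
$H^*(Q,\FF_p)$. The product of their integral Bocksteins is then both
killed by $p$ and divisible by $p$, so its square vanishes. This square is
the Euler class of a sum $V$ of non-trivial complex characters of $Q$.
Therefore $\Z[EQ]\to\one$ factors through $\Z[S(V)]$, where $S(V)$ is the
unit sphere.

The sphere $S(V)$ is a finite complex without $G$-fixed points, and
$(T^{*n})^L$ is $(n-2)$-connected for every proper subgroup $L$. So $S(V)$
maps equivariantly to $T^{*n}$ for large $n$, and $A(G,H)=EQ$ is $n$-null.
\end{proof}

\begin{theorem}\label{ff.thm}
For any profinite group $G$ and ring $R$, the functor
$\Infl:\DN(G,R)\to\wDM(G,R)$ is fully faithful if and only if {\rm(F)}
holds.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{sub.le}~(i) and
Proposition~\ref{ex.prop}~(i). Under (F), each $H(p)$ with $p\in\PP$ is
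finitely generated, and for a given $H$, almost all of them are trivial. By
Lemma~\ref{sub.le}~(i) and Proposition~\ref{red.prop}~(ii), it thus
suffices to prove $(*_G)$ for a finitely generated pro-$p$ group $G$.

Let $E_G=0$, put $N_0=\Fr(G)$, and let $X$ be the fiber of
$\Infl E\to E_{N_0}$. Since $\bPhi^GE_{N_0}=E_G(\pt)=0$, we have to show
that $\bPhi^GX=0$. By \eqref{fin.eq},
$$
X\cong\lim_{N\subset N_0}\Z[E\F_{N_0}]\otimes E_N
$$
in $\DM(G,R)$. Proposition~\ref{serre.prop} gives a null-homotopy of
$a_T^n\otimes\Z[E\F_{N_0}]$, hence of $a_T^n$ on the whole diagram. As
$\wt T$ is dualizable, this passes to the limit. So $a_T^n\otimes X$ is
zero, while $\bPhi^G$ inverts it.
\end{proof}

\subsection{Analytic groups.}

For analytic groups, we need a bound on exponents that does not depend on
$T$. Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d$, with
Lie algebra $\mathfrak g$. We recall some facts from \cite[Chapters 4, 8,
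9]{DDMS}.

There is an open normal uniform subgroup $U=\exp\mathfrak u$, where
$\mathfrak u\subset\mathfrak g$ is a powerful Lie lattice. For a subalgebra
$\mathfrak k\subset\mathfrak g$, the lattice $\mathfrak k\cap\mathfrak u$
is again powerful, so $U_{\mathfrak k}=\exp(\mathfrak k\cap\mathfrak u)$ is
a closed subgroup with Lie algebra $\mathfrak k$. It contains any $x\in U$
with $x^p\in U_{\mathfrak k}$. Since the cosets of $\exp(p^j\mathfrak u)$
correspond to additive cosets, $U_{\mathfrak k}$ depends continuously on
$\mathfrak k$.

We also use the theorem of Lazard and Serre \cite{L}, \cite{S}: a
torsion-free analytic pro-$p$ group $Q$ has cohomological dimension
$\dim Q$. In particular, $H^n(Q,-)$ vanishes on all discrete modules for
$n\ge\dim Q+2$.

\begin{lemma}\label{an.le}
Let $T$ be a finite $G$-set on which every non-open closed subgroup has a
fixed point. Let $r<d$, and let $\G$ be a family that contains all
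subgroups of dimension $<r$ and all $L$ with $LU\ne G$. Then there is a
family $\G'\supset\G$ that contains all subgroups of dimension $r$, and
such that the cone of $\Z[E\G]\to\Z[E\G']$ has exponent $\le d+2$.
\end{lemma}

\begin{proof}
Let $B\subset\Sub(G)$ be the set of all $K$ such that $KU=G$ and
$K\cap U=U_{\mathfrak k}$ for some $r$-dimensional subalgebra
$\mathfrak k$. It is $G$-invariant, and compact because the Grassmannian
is. It has the following three properties.
\begin{itemize}
\item Every $r$-dimensional $L$ with $LU=G$ lies in a member of $B$,
  namely, in $LU_{\mathfrak k}$ with $\mathfrak k=\operatorname{Lie}L$.
\item If $K,K'\in B$ are distinct, then $K\cap K'\in\G$. Otherwise,
  $K\cap K'$ has dimension $r$ and surjects onto $G/U$. Then $K$ and $K'$
  have the same Lie algebra $\mathfrak k$, and both equal
  $(K\cap K')U_{\mathfrak k}$.
\item For $K\in B$, the group $Q=N_G(K)/K$ is torsion-free, since it is
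  isomorphic to $(N_G(K)\cap U)/U_{\mathfrak k}$.
\end{itemize}

Put $n=d+2$, and fix $K\in B$. The set $T^K$ is not empty. Let $I$ be the
kernel of the augmentation $\Z[T^K]\to\Z$. In the derived category of
$Q$-modules, $a_{T^K}^n$ is a class in $H^n(Q,I^{\otimes n})=0$, so it
already vanishes for some finite quotient of $Q$. Choose $V\in\Nn$ that
acts trivially on $T$ and is so small that $H'/H$ is such a quotient, where
$H=KV$ and $H'=N_G(K)V$. Pull back from $H'/H$ to $H'$, and use the
inclusion $T^K\subset T$. By adjunction, we find that $A(H',H)$ is
$n$-null.

For small $V'\subset V$ in $\Nn$, the normalizer of $KV'$ lies in $H'$.
Consider all $K'\in B$ such that $K'V'=g(KV')g^{-1}$ for some $g$. They
form an invariant open and closed neighborhood of $K$. On it,
$K'\mapsto gH'$ is a well-defined locally constant $G$-map, and
$K'\subset gHg^{-1}$. Cover $B$ by finitely many such neighborhoods, and
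make them disjoint. We obtain pairs $H_i\subset H_i'$ and a locally
constant $G$-map
$$
f:B\to S=\coprod_iG/H'_i
$$
such that $K\subset H_{f(K)}$, where $H_s=gH_ig^{-1}$ for $s=gH'_i$. The
space $A=\coprod_iA(H'_i,H_i)$ is $n$-null. By \eqref{A.eq}, it is
equivalent to the presheaf of sets $A^L=\{s\in S:L\subset H_s\}$.

Next, there is $W\in\Nn$, contained in all the $H_s$, such that
\begin{equation}\label{sep.eq}
KW\cap K'W\in\G\quad\text{whenever }f(K)\ne f(K').
\end{equation}
Indeed, for each pair $K,K'$, the groups $KW\cap K'W$ decrease to
$K\cap K'\in\G$, so they eventually lie in $\G$. For a fixed $W$, this
condition is open in the pair, and the pairs in question form a compact
set.

Let $\G'$ consist of $\G$ and all closed subgroups of the groups $KW$,
$K\in B$. It contains all subgroups of dimension $r$. Define
$A'\subset A$ by
$$
(A')^L=\begin{cases}
A^L,& L\in\G,\\
\{f(K)\},& L\notin\G,\ L\subset KW,\ K\in B,\\
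\emptyset,& L\notin\G'.
\end{cases}
$$
By \eqref{sep.eq}, this is a well-defined subpresheaf. It is $n$-null, and
Lemma~\ref{step.le} applies to it.
\end{proof}

\begin{theorem}\label{an.thm}
Let $G$ be a profinite group, and let $R$ be a ring. Assume that $H(p)$ is
$p$-adic analytic for all open $H\subset G$ and all $p\in\PP$. Then $\Phi$
is conservative. If {\rm(F)} also holds, then $\Phi$ is an equivalence.
\end{theorem}

\begin{proof}
The last claim follows from the first and Theorem~\ref{ff.thm}. By
Proposition~\ref{red.prop}~(i), we may assume that $G$ is an infinite
analytic pro-$p$ group. Let $\Phi X=0$. By induction on $[G:U]$, the
restriction of $X$ to any proper subgroup containing $U$ vanishes. So
$\Z[E\G_0]\otimes X=0$ for the family $\G_0=\{L:LU\ne G\}$.

Let $T_j$ be the union of the orbits $G/H$ over all subgroups $H$ of index
$p^j$. This is a finite set, and every non-open closed subgroup has a fixed
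point on it. Fix $j$, and apply Lemma~\ref{an.le} with $T=T_j$ and
$r=0,\dots,d-1$. We get families $\G_0\subset\G_1\subset\dots\subset\G_d$.
The complement of $\G_d$ is a compact set of open subgroups, so it is
finite. Hence $\G_d\supset\F_N$ for some $N$. Since $L_NX=0$,
\eqref{fin.eq} gives $X\cong\Z[E\G_d]\otimes X$. We conclude that
\begin{equation}\label{unif.eq}
a_{T_j}^n\otimes X=0\quad\text{for all $j$, where }n=d(d+2).
\end{equation}

Now we use the infinite transfers. Choose $G$-maps $T_{j+1}\to T_j$. Fix a
finite $G$-set $S$ and $k\ge1$, and put $S_j=S\times T_j^k$. The sets
$\coprod_jS_j$ and $\coprod_{i\le j}S_j$ are admissible. The limit of the
$X(S_j)$ along transfers is the fiber of the endomorphism $1-t$ of
$\prod_jX(S_j)=X(\coprod_jS_j)$, where $t$ is the shift. The span
$$
\coprod_jS_j\longleftarrow\coprod_{i\le j}S_j\longrightarrow\coprod_iS_i
$$
gives an endomorphism $s$ with $s=1+ts=1+st$. So $1-t$ is invertible, and
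the limit vanishes.

The fiber of $a^m_{T_j}\otimes X$ is a finite extension of shifts of the
objects $T_j^k\otimes X$, $1\le k\le m$, functorially in $j$. Therefore the
map
$$
X\to\lim_j\wt T_j^{\otimes m}\otimes X
$$
is invertible for every $m$. Take $x\in\pi_iX(S)$, and consider the Milnor
sequences for $m=n$ and $m=2n$. By \eqref{unif.eq}, $x$ lies in the
$\lim^1$ term of the first one. Again by \eqref{unif.eq}, the map from the
first tower to the second is termwise zero, so it vanishes on $\lim^1$.
Since it induces the identity of $\pi_iX(S)$, we have $x=0$.
\end{proof}

\subsection{Free groups.}

The failure of conservativity rests on a connectivity estimate. It is close
in nature to Bouc's computations of extensions between cohomological Mackey
functors \cite{Bo}; we give a direct proof.

\begin{lemma}\label{conn.le}
Let $V$ be an elementary abelian $p$-group of rank $r$. Then the reduced
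integral homology of the orbit space $\wt E\F_V/V$ vanishes in degrees
$<r$.
\end{lemma}

\begin{proof}
Let $T$ be the set of non-constant affine functions $V\to\FF_p$, with $V$
acting by translations. Its \v Cech nerve is $E\F_V$. So the homology is
computed by the complex $C_n=\Z[T^n/V]$, $n\ge0$, whose differential is the
alternating sum of deletions. For $\alpha\in T^a/V$, let
$V_\alpha\subset V^*$ be the span of the linear parts of its entries.

Fix a total order on $V^*$. Let $D$ be the complex spanned by pairs
$(\alpha,\beta)$, where $\alpha\in T^a/V$, and $\beta$ is an increasing
sequence of $b\ge0$ elements of $V^*$ that are linearly independent modulo
$V_\alpha$. Such a pair has degree $a+b$, and the differential is again the
alternating sum of deletions. Filter $D$ by $a$. The graded piece for
$\alpha$ is the augmented chain complex of the independence complex of a
matroid of rank $r-\dim V_\alpha$. By shellability \cite{Bj}, it only has
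homology for $b=r-\dim V_\alpha\ge r-a$. Hence $H_n(D)=0$ for $n<r$.

The pairs with $b=0$ span a copy of $C$ in $D$. Concatenation gives a
retraction $D\to C$. It is well-defined because the stabilizer of a
representative of $\alpha$ acts transitively on the possible constant terms
of the entries of $\beta$.
\end{proof}

\begin{theorem}\label{free.thm}
Let $G$ be a profinite group, let $R$ be a ring, and let $p\in\PP$. Assume
that an open subgroup of $G$ has an infinite finitely generated pro-$p$
quotient in which, for every $r$, only finitely many open subgroups $L$
have $d(L)\le r$. Then $\Phi$ is not conservative.
\end{theorem}

By Schreier's formula, a free pro-$p$ group of finite rank $\ge2$ qualifies
as such a quotient.

\begin{proof}
By Lemma~\ref{sub.le}~(ii), we may assume that $G$ is the quotient itself.
Let $M(S)$ be the module of $G$-invariant functions $S\to k_p$, with the
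obvious restriction maps. For $f:S\to S'$, define $(f_*x)(s')$ as the sum
of the values of $x$ on the finite set $f^{-1}(s')^V$, where $V$ is an open
subgroup that fixes $s'$. The sum does not depend on $V$, since non-trivial
orbits of $p$-groups contribute zero. Compatibility with composition and
base change follows, so $M$ is a Mackey profunctor.

For a $G$-space $A$, let $M^A$ be the limit of the objects $O\otimes M$
along restrictions, over all orbits $O$ mapping to $A$. It is additive,
$M^A(S)$ is the cochain complex $C^*((S\times A)/G,k_p)$, and in
$\DM(G,R)$, it is the internal Hom from $\Z[A]$ to $M$. Put
$X_N=M^{E\F_N}$. For $N'\subset N$, we have a map $X_N\to X_{N'}$. Let $X$
be the pointwise colimit of this directed system.

We claim that $X$ is additive. The family $\F_N$ is obtained from $\F_{N'}$
by adding finitely many conjugacy classes of open subgroups
$L\not\supset N$. If $\G'$ is obtained from $\G$ by adding the class of
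$L$, then $E\G'/E\G$ is the space of homotopy orbits of $W=N_G(L)/L$ on
$G_+\wedge_L\wt E\F_L$. So the fiber of $M^{E\G'}(S)\to M^{E\G}(S)$ is
$$
\Big(\prod_{S^L}\wt C^*(\wt E\F_L/L,k_p)\Big)^{hW}.
$$
The $L$-space $\wt E\F_L$ is pulled back from $L/\Fr(L)$. By
Lemma~\ref{conn.le}, the fiber is therefore concentrated in degrees
$\le-d(L)$. Given $i$, choose $N$ inside the finitely many $L$ with
$d(L)\le i+1$. Then $\pi_{-i}X_N(S)\cong\pi_{-i}X(S)$ for all $S$, and the
claim follows.

Since $G$ is infinite, each space $E\F_N/G$ is non-empty and connected. So
$\pi_0X(\pt)=k_p$, and $X\ne0$.

Finally, fix an open $H$, and let $N\subset\Fr(H)$. Over $H$, we have
$E\F_N\simeq E\F_N\times E\F_{\Fr(H)}$. By Proposition~\ref{serre.prop} for
$H$, the object $\Z[E\F_N]$ has finite exponent with respect to a finite
$H$-set $T$ without fixed points. Dually, $(a_T^n)^\vee\otimes\Psi^HX_N$ is
zero for some $n$, and so $\bPhi^HX_N=0$. By \eqref{loc.eq}, $\bPhi^H$
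commutes with pointwise colimits. Hence $\bPhi^HX=0$ for all $H$, that is,
$\Phi X=0$.
\end{proof}

\section{Examples.}\label{exa.sec}

\begin{exa}
Let $G=\Z$. For any ring $R$, the functor $\Phi$ is conservative. It is an
equivalence if and only if $\PP$ is finite. Thus the unbounded comparison
theorem holds over $\FF_p$ and $\Z_{(p)}$, and fails over $\Z$ and over
$\Sph$. More generally, for a finitely generated discrete group and $R=\Z$,
the functor $\Infl$ is fully faithful if and only if all subgroups of
finite index have finite abelianization.
\end{exa}

\begin{exa}
Let $G$ be an infinite compact $p$-adic analytic group, such as $\Z_p$ or
$GL_n(\Z_p)$. Then $\Phi$ is an equivalence for every ring, but not for
$\Sph$. Non-separated Mackey profunctors exist if and only if $p\in\PP$.
\end{exa}

\begin{exa}
For $n\ge3$, the profinite completion of $SL_n(\Z)$ is
$\prod_\ell SL_n(\Z_\ell)$ by \cite{BMS}. An open subgroup $H$ contains the
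product of almost all the factors, and these are perfect. So every $H(p)$
is analytic, and almost all of them are trivial. Hence $\Phi$ is an
equivalence for every ring.
\end{exa}

\begin{exa}
Assume that a subgroup of finite index in a discrete group $G$ surjects
onto a non-abelian free group. This covers $SL_2(\Z)$, surface groups of
genus $\ge2$, and braid groups on at least three strands. For a ring $R$,
the functor $\Phi$ is an equivalence if $R$ is a $\mathbb Q$-algebra, and
otherwise it is not even conservative.
\end{exa}

\begin{exa}
A product of non-abelian finite simple groups, indexed by a set of any
cardinality, satisfies (N). For such a group, $\Phi$ is an equivalence for
every $R$ including $\Sph$, and all Mackey profunctors are separated.
\end{exa}

\begin{remark}\label{open.rem}
By Theorem~\ref{ff.thm} and Proposition~\ref{red.prop}, for a ring $R$, the
functor $\Phi$ is an equivalence if and only if (F) holds and $\Phi$ is
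conservative for each of the finitely generated pro-$p$ groups $H(p)$,
$p\in\PP$. Theorems~\ref{an.thm} and~\ref{free.thm} do not cover all
finitely generated pro-$p$ groups. For instance, I do not know whether
$\Phi$ is conservative for a Sylow pro-$p$ subgroup of $SL_2(\FF_p[[t]])$
and $R=\FF_p$.
\end{remark}

\end{document}
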